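\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newlist{sublemma}{enumerate}{1}
\setlist[sublemma,1]{label=\textup{(\alph*)}}
\newlist{orderedlist}{enumerate}{1}
\setlist[orderedlist,1]{label=\textup{(\roman*)}}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\force}{\Vdash}
\newcommand{\s}{\sigma}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
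\newcommand{\task}{\mathfrak t}
\newcommand{\lllambda}{{<}\lambda}
\newcommand{\GCH}{\textup{GCH}}
\newcommand{\TaskAx}{\textup{TaskAx}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Col}{Col}

\title{A short proof of the consistency of the task axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg and Shelah showed that GCH is consistent with their task axiom holding at every regular uncountable cardinal~$\lambda$. We give a short proof. The tasks are carried out on almost disjoint sets, read off a generic diamond sequence, by an iteration of length~$2^\lambda$. A single iteration lemma, proved without elementary submodels, shows both that cardinals are preserved and that a task which is nice in the final model has succeeded at the first attempt. For one cardinal~$\lambda$, the only assumption needed is $\lambda^{<\lambda}=\lambda$.
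\end{abstract}

\maketitle

\section{Introduction}

Under GCH, diamond can hold on one stationary set while uniformisation holds on another. Shelah discovered this in his work on Whitehead groups~\cite{Sh64}; for larger cardinals see~\cite{Sh587}. The \emph{task axiom} $\TaskAx_\lambda$ of Greenberg and Shelah~\cite{GS}, which grew out of~\cite{Sh832}, collects many such results in one statement. A task consists of a notion of forcing which adds a set $W\subseteq\lambda$, and a family of further notions of forcing which are closed outside~$W$. The axiom provides sufficiently generic filters for all of them, while maintaining a given $\Pi^1_1$ property, such as the stationarity of~$W$. It applies whenever the task is \emph{nice}, meaning that no iteration of the appropriate kind destroys that property.

The main theorem of~\cite{GS} (Proposition~4.10 and Corollary~4.11 there) has two parts. If $\lambda$ is regular and uncountable and GCH holds below~$\lambda$, then $\TaskAx_\lambda$ is forced by a $\lllambda$-distributive, $\lambda^+$-c.c.\ notion of forcing which preserves GCH. Over a model of GCH, the axiom can be forced at all regular uncountable cardinals simultaneously. We give a new proof of both parts (Theorem~\ref{thm:main} and Corollary~\ref{cor:class}).

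In~\cite{GS}, each task is placed outside an upper bound of the sets used earlier. This calls for a weakly coherent system of names for the upper bounds, which is built using approachable chains of elementary submodels. Moreover, niceness in the final model speaks only of later iterations, so tasks are attempted repeatedly along an iteration of length~$\lambda^{++}$. That iteration needs auxiliary forcing at stages of cofinality~$\lambda^+$, and is cut off at a closure point. Three observations allow us to omit all of this.
\begin{itemize}
\item Room for all tasks can be reserved at the outset, in the form of $2^\lambda$ almost disjoint sets. The closure of each iterand then depends on at most one earlier iterand, and no names for upper bounds are required.
\item Shooting a club through one of the reserved sets is just another step of the same kind. So it is enough to study iterations which are closed on a club, rather than on a fat set, and approachability plays no role.
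\item A tail of the iteration is still, up to a dense subset, an iteration in a suitable extension of the final model. A failed attempt could therefore be replayed there, contradicting niceness.
\end{itemize}

Several ingredients are borrowed. All notions in the statement of the axiom are from~\cite{GS}. So is the method of aligning the heights of the coordinates and then taking bounds coordinatewise; in particular our treatment of limits of small cofinality is modelled on \cite[Lemma~2.23]{GS}. An iteration in which each stage points to the stage that began its task, and conditions whose supports are closed under this map, already appear in \cite[\S1]{Sh832}. Obtaining almost disjoint sets from a diamond sequence is folklore. The forcing for shooting a club is from \cite{BHK,AS}. The idea that adding a set and then destroying its stationarity can be a closed forcing goes back to Kunen~\cite{Ku}; for a version with an iteration between the two steps see, for example, \cite[\S3]{LH}.

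\subsection{The contents of the paper}

Section~\ref{sec:sparse} contains the iteration lemma (Proposition~\ref{prop:iteration}), and its consequence that iterations can be moved to larger universes (Lemma~\ref{lem:transfer}). In Section~\ref{sec:tasks} we recall what tasks are and define our forcing. In Section~\ref{sec:axiom} we state the axiom and prove its consistency. No result of~\cite{GS} is assumed. We do not revisit the applications of the axiom to exact diamonds and uniformisation given there.

\subsection{Notation and terminology}

As in~\cite{GS}, $q\ge p$ means that $q$ is the stronger condition, and a statement holds \emph{in $V(\PP)$} if it is forced by all conditions of~$\PP$. We write $\HH_\lambda$ for the collection of sets hereditarily of size less than~$\lambda$. A set $S\subseteq\lambda$ is \emph{fat} if for each club $F\subseteq \lambda$ and each regular $\theta<\lambda$, the set $S\cap F$ has a closed subset of order-type $\theta+1$.

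A notion of forcing is \emph{$\lllambda$-distributive} if it adds no sequences of ordinals of length less than~$\lambda$. Consider the game in which two players build an increasing $\lambda$-sequence of conditions, starting from the trivial one, with the player Even moving at even stages, limits included. The forcing is \emph{$\lambda$-strategically closed} if Even has a strategy that always leaves her a move. This implies $\lllambda$-distributivity.

In a $\lllambda$-support iteration $\seq{\PP_\zeta,\QQ_\zeta}_{\zeta<\xi}$, a condition of $\PP_\xi$ is a function~$p$ with $\dom p\in[\xi]^{<\lambda}$ such that each $p(\zeta)$ is a $\PP_\zeta$-name and $p\rest\zeta\force p(\zeta)\in\QQ_\zeta$. All names are allowed, and names forced to be equal are identified. For a generic $G\subseteq\PP_\xi$ we let $G_\zeta=G\cap\PP_\zeta$.

Besides the basics of forcing, we use two textbook facts about tails of iterations; see \cite[\S5]{Ba} and \cite[\S7]{Cu}, and \cite[Chapter~2]{Fr} for class forcing. The second is needed only for Corollary~\ref{cor:class}.
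\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:factor} Suppose that in a $\lllambda$-support iteration, $\PP_\upsilon$ is $\lllambda$-distributive. Then in $V[G_\upsilon]$, the quotient $\PP_\xi/G_\upsilon$ is canonically equivalent to the $\lllambda$-support iteration of the $\QQ_\zeta$ for $\zeta\in[\upsilon,\xi)$.
\item\label{F:easton} Suppose that $\mu$ is regular, and that in an Easton support iteration, the part up to and including stage~$\mu$ is $\mu^+$-c.c., while all later iterands are forced to be $\mu^+$-strategically closed. Then the tail after stage~$\mu$ is forced to be $\mu^+$-strategically closed. If an iteration of class length has this property for all regular~$\mu$, then it preserves ZFC, and the tail after stage~$\mu$ adds no $\mu$-sequences of ordinals.
\end{enumerate}

\subsection{The underlying hypothesis}

We fix an uncountable cardinal~$\lambda$ with $\lambda^{<\lambda}=\lambda$. This holds if $\lambda$ is regular and GCH holds below~$\lambda$. Nothing is assumed about~$2^\lambda$. Since $|\HH_\lambda|=\lambda$, subsets of $\HH_\lambda$ can be coded by subsets of~$\lambda$.

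\section{Sparse names and anchored iterations}\label{sec:sparse}

\subsection{Explicit closure and sparse names}

We recall two definitions from \cite[\S2]{GS}. Let $\QQ$ be a notion of forcing and let $S\subseteq\lambda$. The sequences of conditions in these definitions have length less than~$\lambda$.

\begin{definition}
We say that $\QQ$ is \emph{explicitly $S$-closed} if some order-preserving map $\delta\colon\QQ\to\lambda$ has the following properties.
\begin{orderedlist}
\item For each $\gamma<\lambda$, the set $\{q:\delta(q)\ge\gamma\}$ is dense.
\item If $\seq{q_i}$ is increasing, and $\seq{\delta(q_i)}$ is strictly increasing with supremum $\gamma\in S$, then $\seq{q_i}$ has an upper bound~$q$ with $\delta(q)=\gamma$.
\end{orderedlist}
\end{definition}

\begin{definition}
An \emph{$S$-sparse $\QQ$-name} is a pair $(\s,\cb)$, usually denoted by~$\s$ alone, as follows.
\begin{orderedlist}
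\item $\s$ is an order-preserving partial map from $\QQ$ to $(2^{<\lambda},\subseteq)$. The \emph{height} $\hgt(q)$ of $q\in\dom\s$ is the length of the string $\s(q)$. For each $\gamma<\lambda$, the conditions of height at least~$\gamma$ are dense in~$\QQ$.
\item $\cb$ is a partial function on increasing sequences $\bar q=\seq{q_i}$ from $\dom\s$. When defined, $\cb(\bar q)\in\dom\s$ is an upper bound of~$\bar q$, and $\s(\cb(\bar q))=\big(\bigcup_i\s(q_i)\big)\conc0$.
\item Call such a sequence $\bar q$ \emph{sparse} if its heights strictly increase and $q_j=\cb(\bar q\rest j)$ at every limit index~$j$. If $\bar q$ is sparse, has limit length, and $\sup_i\hgt(q_i)\in S$, then $\cb(\bar q)$ is defined.
\end{orderedlist}
The set named by~$\s$ is $W_\s[g]=\{\alpha:\s(q)(\alpha)=1\text{ for some }q\in g\cap\dom\s\}$, where $g\subseteq\QQ$ is the generic filter.\footnote{One may also ask that $\cb$ be \emph{canonical}, that is, treat mutually cofinal sequences alike. We never use this property, the functions $\cb$ we define have it, and the restriction in Lemma~\ref{lem:basic}(b) preserves it. So the proof works with either convention.}
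\end{definition}

Both properties persist when $S$ is made smaller. Part~(a) of the next lemma is \cite[Lemma~2.16]{GS}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{sublemma}
\item If $\QQ$ is explicitly $S$-closed, then $\emptyset$ has an $S$-sparse $\QQ$-name.
\item If $\s$ is $S$-sparse and $S'\setminus S$ is bounded in~$\lambda$, then some restriction of~$\s$ is an $S'$-sparse name for the same set.
\item Let $\QQ\subseteq\HH_\lambda$. The statements ``$\delta$ witnesses that $\QQ$ is explicitly $S$-closed'' and ``$\s$ is an $S$-sparse $\QQ$-name for a subset of~$C$'' are absolute between universes which contain the objects mentioned and have the same~$\HH_\lambda$.
\end{sublemma}
\end{lemma}

\begin{proof}
For (a), let $\s(q)$ consist of $\delta(q)+1$ zeros. Let $\cb(\bar q)$ be the first upper bound of~$\bar q$ with the required string, in a fixed well-ordering of~$\QQ$, if there is one. For (b), keep only the conditions whose height exceeds $\sup(S'\setminus S)$. The statements in (c) quantify only over elements of~$\HH_\lambda$.
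\end{proof}

\subsection{Anchored iterations}

We consider $\lllambda$-support iterations in which each iterand $\QQ_\zeta$ comes with a sparse name $(\s_\zeta,\cb_\zeta)\in V(\PP_\zeta)$. We write $W_\zeta\in V(\PP_{\zeta+1})$ for the set named by~$\s_\zeta$.

\begin{definition}
Let $S\subseteq\lambda$. A $\lllambda$-support iteration $\seq{\PP_\zeta,\QQ_\zeta,\s_\zeta}_{\zeta<\xi}$ is \emph{$S$-anchored} if some of the stages $\zeta<\xi$ are assigned an ordinal $\zeta^-<\zeta$, the \emph{anchor} of~$\zeta$, so that for every $\zeta<\xi$, in $V(\PP_\zeta)$:
\begin{orderedlist}
\item $\QQ_\zeta\subseteq\HH_\lambda^V$;
\item if $\zeta$ has no anchor, then $\s_\zeta$ is $S$-sparse;
\item if $\zeta$ has an anchor, then $\s_\zeta$ is $(S\setminus W_{\zeta^-})$-sparse.
\end{orderedlist}
\end{definition}

For $\zeta<\xi$ and $s\in\HH_\lambda$, let $b_\zeta(s)$ be a $\PP_\zeta$-name whose value is $\cb_\zeta(s)$ if this is defined, and is $\lambda$ (which is not a condition) otherwise. A condition $p\in\PP_\xi$ is \emph{flat} if every coordinate $p(\zeta)$ has the form $b_\zeta(s)$. The value of $b_\zeta(s)$ need not be decided by $p\rest\zeta$. What matters is that the name is specified by an element of~$\HH_\lambda$.

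\begin{proposition}\label{prop:iteration}
Suppose that $\seq{\PP_\zeta,\QQ_\zeta,\s_\zeta}_{\zeta<\xi}$ is $S$-anchored and that $S$ contains a club~$E$. Then $\PP_\xi$ is $\lambda$-strategically closed, its flat conditions are dense, and it has the $\lambda^+$-chain condition.
\end{proposition}

Fix such an iteration. Call a condition~$p$ \emph{tidy} if $\dom p$ is closed under taking anchors, and $p\rest\zeta\force p(\zeta)\in\dom\s_\zeta$ for all $\zeta\in\dom p$. For any $\gamma<\lambda$, every condition has a tidy extension~$q$ such that $q\rest\zeta\force\hgt(q(\zeta))\ge\gamma$ for all $\zeta\in\dom q$. To get~$q$, close the domain under anchors, and use the maximal principle at each coordinate separately. We call this \emph{stretching to~$\gamma$}.

\begin{definition}\label{def:run}
A \emph{run} is an increasing sequence $\bar p=\seq{p_i}_{i<\ell}$ of tidy conditions, where $\ell<\lambda$, together with an increasing sequence of ordinals $\gamma_i\in E$ (for $i+1<\ell$), such that:
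\begin{orderedlist}
\item if $i+1<\ell$ and $\zeta\in\dom p_i$, then $p_{i+1}\rest\zeta$ decides the value of $p_i(\zeta)$, and forces that $\hgt(p_i(\zeta))<\gamma_i\le\hgt(p_{i+1}(\zeta))$;
\item if $j<\ell$ is a limit, then $p_j=\lim(\bar p\rest j)$.
\end{orderedlist}
Here, for a run $\bar p$ of limit length, $\lim\bar p$ is the function $\zeta\mapsto b_\zeta(s_\zeta)$ on $\bigcup_i\dom p_i$, where $s_\zeta\in\HH_\lambda$ is the sequence of values decided in~(i) for $p_i(\zeta)$, as $i$ ranges over the indices with $\zeta\in\dom p_i$.
\end{definition}

\begin{lemma}\label{lem:limit}
If $\bar p$ is a run of limit length, then $\lim\bar p$ is a tidy, flat condition extending every~$p_i$.
\end{lemma}

\begin{proof}
Let $p=\lim\bar p$ and $\gamma=\sup_i\gamma_i$, so $\gamma\in E$. We show by induction on $\eta\le\xi$ that $p\rest\eta$ is a tidy condition which extends every $p_i\rest\eta$, and forces $\gamma\notin W_\zeta$ for all $\zeta\in\eta\cap\dom p$. The only step requiring an argument is from $\zeta$ to $\zeta+1$ for $\zeta\in\dom p$.

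Since $p\rest\zeta$ extends every $p_i\rest\zeta$, it forces that $s_\zeta$ is the sequence of the $p_i(\zeta)$. By (i) and~(ii) of Definition~\ref{def:run}, it therefore forces that $s_\zeta$ is sparse, with heights converging to~$\gamma$. If $\zeta$ has an anchor then $\zeta^-\in\dom p$, so by induction $p\rest\zeta\force\gamma\notin W_{\zeta^-}$. In either case $p\rest\zeta$ forces that $\cb_\zeta(s_\zeta)$ is defined. This condition lies in $\dom\s_\zeta$, bounds the $p_i(\zeta)$, and its string has value~$0$ at~$\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iteration}]
Say that a condition \emph{settles} a tidy condition~$p$ if it decides $p(\zeta)$ and $\hgt(p(\zeta))$ for all $\zeta\in\dom p$. For $\eta\le\xi$ consider the statement:
\begin{itemize}
\item[$(*)_\eta$] If $p\le r$ in $\PP_\eta$ and $p$ is tidy, then some extension of~$r$ in $\PP_\eta$ settles~$p$.
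\end{itemize}
If $(*)_\eta$ holds, then a run in $\PP_\eta$ with last term~$p$ can be continued by a term extending any given $r\ge p$ in~$\PP_\eta$. Indeed, let $r'\ge r$ settle~$p$. As $p(\zeta)$ and its height are $\PP_\zeta$-names, they are already decided by $r'\rest\zeta$. Choose $\gamma\in E$ above all these heights and all ordinals of the run so far, and stretch $r'$ to~$\gamma$.

We argue by induction on~$\xi$. So for all $\eta<\xi$, $\PP_\eta$ is $\lllambda$-distributive, which implies $(*)_\eta$. We first prove $(*)_\xi$. Let $p\le r$ be given, with $p$ nonempty. If $\dom p\subseteq\eta+1$ for some $\eta<\xi$, then we have to decide fewer than~$\lambda$ many $\PP_\eta$-names for elements of~$V$, and we can do so by extending $r\rest\eta$.

Otherwise $\xi$ is a limit of cofinality $\theta<\lambda$. Let $\seq{\xi_i}_{i\le\theta}$ be strictly increasing and continuous, with $\xi_0=0$ and $\xi_\theta=\xi$. We build a run $\seq{q_i}_{i\le\theta}$ such that $q_i\in\PP_{\xi_i}$ extends $r\rest\xi_i$ and settles $p\rest\xi_i$. Let $q_0=\emptyset$. Given~$q_i$, extend $q_i\cup r\rest[\xi_i,\xi_{i+1})$ in $\PP_{\xi_{i+1}}$ to settle $p\rest\xi_{i+1}$, and continue the run in $\PP_{\xi_{i+1}}$ above the resulting condition. Both steps are possible by $(*)_{\xi_{i+1}}$. At limits apply Lemma~\ref{lem:limit}; the requirements persist by the continuity of $\seq{\xi_i}$. Then $q_\theta$ extends~$r$ and settles~$p$, proving $(*)_\xi$.

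By $(*)_\xi$ and Lemma~\ref{lem:limit}, Even can play so that her moves form a run, and then she always has a move. Likewise, above any condition there is a run of length~$\omega$, and its limit is flat.

Finally, among $\lambda^+$ many flat conditions there are $\lambda^+$ many whose domains form a $\Delta$-system. There are at most $\lambda^{<\lambda}=\lambda$ possible restrictions to the root, so two of the conditions agree on the root. Their union extends both.
\end{proof}

\subsection{Changing the universe}

In a larger universe there are more names, and so the same iterands generate an iteration with more conditions. However, no new flat conditions appear.

\begin{lemma}\label{lem:transfer}
Let $M\subseteq N$ be transitive models of \textup{ZFC} and $\lambda^{<\lambda}=\lambda$ with the same $\lllambda$-sequences of ordinals. Suppose that $\seq{\TT_\zeta,\QQ_\zeta,\s_\zeta}_{\zeta<\xi}$ is an $S$-anchored iteration in~$M$, and that $S$ contains a club in~$N$. Then in~$N$ there is an $S$-anchored iteration $\seq{\TT^*_\zeta,\QQ_\zeta,\s_\zeta}_{\zeta<\xi}$, with the same names $\QQ_\zeta,\s_\zeta$ and the same anchors, such that $\TT_\zeta$ is a dense suborder of $\TT^*_\zeta$ for all $\zeta\le\xi$.
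\end{lemma}

\begin{proof}
By induction on~$\xi$. Let $\zeta<\xi$. As $\TT_\zeta$ is dense in $\TT^*_\zeta$, each $\TT_\zeta$-name in~$M$ is a $\TT_\zeta^*$-name in~$N$, and a condition in $\TT_\zeta$ forces the same $\Delta_0$ statements about such names in both senses. If $H\subseteq\TT^*_\zeta$ is generic over~$N$, then $H\cap\TT_\zeta$ is generic over~$M$. By Proposition~\ref{prop:iteration} in~$N$, the models $M[H\cap\TT_\zeta]\subseteq N[H]$ have the same~$\HH_\lambda$. So by Lemma~\ref{lem:basic}(c), $\s_\zeta$ retains its sparseness in $N[H]$. Hence the $\lllambda$-support iteration of length~$\xi$ which these names generate in~$N$ is $S$-anchored. Let $\TT^*_\xi$ be its limit.

Any $\lllambda$-sequence of elements of~$M$ which lies in~$N$ lies in~$M$. By the agreement of the forcing relations, $\TT_\xi$ is therefore the suborder of $\TT^*_\xi$ consisting of those~$p$ for which each $p(\zeta)$ is a $\TT_\zeta$-name in~$M$. The names $b_\zeta(s)$ of~$M$ serve in~$N$ as well, so this suborder contains all flat conditions of~$\TT^*_\xi$. By Proposition~\ref{prop:iteration} in~$N$, it is dense.
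\end{proof}

\section{Tasks and the task iteration}\label{sec:tasks}

\subsection{Tasks}

Given an \emph{oracle} $O\subseteq\lambda$, a first-order formula~$\varphi$ defines an operation taking a tuple $\bar A$ of subsets of $\HH_\lambda$ to the set
\[
\{x\in\HH_\lambda:(\HH_\lambda;O,\bar A)\models\varphi(x)\}.
\]
Its value does not change if we enlarge the universe while keeping~$\HH_\lambda$. A \emph{candidate}~$\task$ consists of an oracle $O^\task$ and three such operations, $\QQ^\task(C)$, $\s^\task(C)$ and $\Sb^\task(C,g,A)$. A filter on a notion of forcing $\QQ\subseteq\HH_\lambda$ is \emph{$\bar A$-generic} if it meets all dense sets definable with parameters over $(\HH_\lambda;\QQ,\bar A)$.

\begin{definition}[\cite{GS}]\label{def:task}
A candidate $\task$ is a \emph{$\lambda$-task} if the following hold for every $C\subseteq\lambda$ in every $\lllambda$-distributive extension, the trivial one included.
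\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\QQ^\task(C)$ is a notion of forcing, and the pair $\s^\task(C)$ is a $\lambda$-sparse $\QQ^\task(C)$-name for a subset of~$C$.
\item Let $g\subseteq\QQ^\task(C)$ be $(O^\task,C)$-generic and let $W=W_{\s^\task(C)}[g]$. In every further $\lllambda$-distributive extension, for every $A\subseteq\lambda$, the set $\Sb^\task(C,g,A)$ is an explicitly $(\lambda\setminus W)$-closed notion of forcing.
\end{enumerate}
\end{definition}

\subsection{The task iteration}\label{sub:iteration}

Let $\kappa=2^\lambda$. We define a $\lambda$-anchored iteration $\seq{\PP_\zeta,\QQ_\zeta,\s_\zeta}_{\zeta<\kappa}$, and write $g_\zeta$ for the generic filter on~$\QQ_\zeta$.

Stage~$0$ reserves room for the tasks. Let $\QQ_0$ consist of the sequences $d=\seq{d_\alpha}_{\alpha<\gamma}$ with $\gamma<\lambda$ and $d_\alpha\subseteq\alpha$, ordered by end-extension. Let $\seq{D_\alpha}_{\alpha<\lambda}$ be the generic sequence. Fix distinct sets $X_\upsilon\subseteq\lambda$ in~$V$, for $\upsilon<\kappa$, and put
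\[
C_\upsilon=\{\alpha<\lambda:D_\alpha=X_\upsilon\cap\alpha\}.
\]
Each $C_\upsilon$ is unbounded in~$\lambda$, and any two of these sets have bounded intersection. Also, $\lambda\setminus C_\upsilon$ has a $\lambda$-sparse $\QQ_0$-name~$\rho_\upsilon$. Namely, $\rho_\upsilon(d)$ is the string of the same length as~$d$ which is $0$ exactly where $d_\alpha=X_\upsilon\cap\alpha$; and the bound of a sequence whose union~$d$ has length~$\gamma$ is $d\conc\seq{X_\upsilon\cap\gamma}$. We let $\s_0=\rho_0$.

Bookkeeping in~$V$ makes each stage $\zeta>0$ either primary or secondary.
\begin{itemize}
\item A \emph{primary} stage has no anchor, and is given a $\PP_\zeta$-name $\task_\zeta$ for a candidate. In $V(\PP_\zeta)$, if clause~(A) holds for $\task_\zeta$ and~$C_\zeta$, then $\QQ_\zeta=\QQ^{\task_\zeta}(C_\zeta)$ and $\s_\zeta=\s^{\task_\zeta}(C_\zeta)$. Otherwise the stage is idle.
\item A \emph{secondary} stage is given a primary stage $\upsilon<\zeta$ as its anchor, and a $\PP_\zeta$-name $A_\zeta$ for a subset of~$\lambda$. In $V(\PP_\zeta)$, if $\Sb^{\task_\upsilon}(C_\upsilon,g_\upsilon,A_\zeta)$ is an explicitly $(\lambda\setminus W_\upsilon)$-closed notion of forcing, then we take it as~$\QQ_\zeta$, and let $\s_\zeta$ be a $(\lambda\setminus W_\upsilon)$-sparse name for~$\emptyset$, by Lemma~\ref{lem:basic}(a). Otherwise the stage is idle.
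\end{itemize}
At an \emph{idle} stage, $\QQ_\zeta$ is the explicitly $\lambda$-closed ordering $(\lambda,\le)$, and $\s_\zeta$ is a $\lambda$-sparse name for~$\emptyset$. Thus $W_\upsilon\subseteq C_\upsilon$ for every primary~$\upsilon$.

By Proposition~\ref{prop:iteration}, for each $\zeta\le\kappa$, $\PP_\zeta$ is $\lambda$-strategically closed and $\lambda^+$-c.c., and has a dense subset of size at most~$\kappa$. Using that subset, there are at most $\kappa^\lambda=\kappa$ nice $\PP_\zeta$-names for subsets of~$\lambda$. Let $\PP=\PP_\kappa$. Since $\cf\kappa>\lambda$, for generic $G\subseteq\PP$, every subset of $\HH_\lambda$ in $V[G]$ belongs to $V[G_\zeta]$ for some $\zeta<\kappa$. So the usual bookkeeping ensures that in $V[G]$:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B:tasks} every candidate is $\task_\upsilon$ for some primary~$\upsilon$;
\item\label{B:sets} for every primary $\upsilon$ and every $A\subseteq\lambda$, unboundedly many secondary stages $\zeta<\kappa$ have $\zeta^-=\upsilon$ and $A_\zeta=A$.
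\end{enumerate}

\subsection{Shooting a club}

For unbounded $C\subseteq\lambda$, let $\EE(C)$ be the set of nonempty closed bounded subsets of~$\lambda$ contained in~$C$, ordered by end-extension. This forcing is separative, has size~$\lambda$, and adds a club subset of~$C$. The map $c\mapsto\max c$ shows that it is explicitly $C$-closed.

\begin{lemma}\label{lem:club}
For each $\upsilon<\kappa$, in $V(\PP)$, the forcing $\EE(C_\upsilon)$ is $\lllambda$-distributive.
\end{lemma}

\begin{proof}
No stage has anchor~$0$, so we are free to replace $\s_0$ by~$\rho_\upsilon$. Then $\lambda\setminus W_0=C_\upsilon$. Append $\QQ_\kappa=\EE(C_\upsilon)$ to the iteration, with anchor~$0$ and the name given by Lemma~\ref{lem:basic}(a). The longer iteration is $\lambda$-anchored, so by Proposition~\ref{prop:iteration}, $\PP*\EE(C_\upsilon)$ adds no $\lllambda$-sequences of ordinals.
\end{proof}

\section{The task axiom}\label{sec:axiom}

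\subsection{Nice tasks}

The following definitions are from \cite[\S4]{GS}. Let $\task$ be a $\lambda$-task.

\begin{definition}
Let $S\subseteq\lambda$ be fat and let $\xi<\lambda^+$. A $\lllambda$-support iteration $\seq{\PP_\zeta,\QQ_\zeta,\s_\zeta}_{\zeta<\xi}$ is \emph{$S$-sparse} if for each $\zeta<\xi$, $\PP_\zeta$ is $\lllambda$-distributive, and in $V(\PP_\zeta)$ the name $\s_\zeta$ is $(S\setminus U_\zeta)$-sparse for some set~$U_\zeta$ which is a least upper bound of $\{W_\eta:\eta<\zeta\}$ modulo nonstationary sets.

Such an iteration is \emph{$\task$-friendly} if it begins with $\QQ^\task(S)$ and $\s^\task(S)$, and for each $\zeta>0$, in $V(\PP_\zeta)$, either $\s_\zeta$ is $W_0$-sparse, or $\QQ_\zeta=\Sb^\task(S,g_0,A)$ for some~$A$. Here $g_0$ is the generic filter on the first iterand.
\end{definition}

In~\cite{GS} these notions are extended to longer iterations, by prescribing the iterands at stages of cofinality above~$\lambda$. We need not recall how, since niceness will be a hypothesis, and we shall apply it only to an iteration of length less than~$\lambda^+$.

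\begin{definition}
A \emph{correctness condition} for~$\task$ is a $\Pi^1_1$ sentence~$\psi$ such that for every fat~$C$, the generic filter~$g$ on $\QQ^\task(C)$ is forced to satisfy $(\HH_\lambda;O^\task,C,g)\models\psi$. For such~$\psi$:
\begin{sublemma}
\item $(\task,\psi)$ is \emph{nice} if in every $\lllambda$-distributive extension, for every fat~$S$, every $\task$-friendly $S$-sparse iteration of length less than $\lambda^{++}$ forces that $(\HH_\lambda;O^\task,S,g_0)\models\psi$.
\item $(\task,\psi)$ is \emph{satisfied} if there are a fat set~$C$ and an $(O^\task,C)$-generic filter $g\subseteq\QQ^\task(C)$ such that $(\HH_\lambda;O^\task,C,g)\models\psi$, and for every $A\subseteq\lambda$ there is an $(O^\task,C,g,A)$-generic filter on $\Sb^\task(C,g,A)$.
\end{sublemma}
The axiom $\TaskAx_\lambda$ says that all nice pairs are satisfied.
\end{definition}

\subsection{Consistency of the task axiom}

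\begin{theorem}\label{thm:main}
Let $\lambda=\lambda^{<\lambda}$ be uncountable. The forcing~$\PP$ of Subsection~\ref{sub:iteration} is $\lambda$-strategically closed, hence $\lllambda$-distributive, and is $\lambda^+$-c.c. It preserves cardinals and cofinalities, preserves $\GCH$ if that holds in~$V$, and forces $\TaskAx_\lambda$.

Moreover, if $G\subseteq\PP$ is generic, then $\TaskAx_\lambda$ holds in every set or class forcing extension $V'\models\textup{ZFC}$ of $V[G]$ with no new $\lambda$-sequences of ordinals.
\end{theorem}

\begin{proof}
We have seen the closure and the chain condition, and they imply that cardinals and cofinalities are preserved. Under GCH, $\PP$ has a dense subset of size at most~$\lambda^+$, so for each cardinal $\mu\ge\lambda$ there are at most $(\lambda^+)^\mu=\mu^+$ nice names for subsets of~$\mu$. Smaller cardinals get no new subsets. So GCH is preserved.

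Let $V'$ be as in the statement, possibly $V'=V[G]$, and let $(\task,\psi)$ be nice in~$V'$. The models $V[G]$ and~$V'$ have the same subsets of~$\HH_\lambda$. By \ref{B:tasks}, $\task=\task_\upsilon$ for some primary~$\upsilon$. Let $M=V[G_\upsilon]$ and $C=C_\upsilon$. Clause~(A) of Definition~\ref{def:task} holds for $\task$ and~$C$ in~$V'$, and hence in~$M$ by Lemma~\ref{lem:basic}(c). So $\QQ_\upsilon=\QQ^\task(C)$ and $\s_\upsilon=\s^\task(C)$. We show that $C$ and $g_\upsilon$ witness that $(\task,\psi)$ is satisfied in~$V'$.

\medskip
\noindent\emph{The filters.}
The filter $g_\upsilon$ is generic over~$M$, so it is $(O^\task,C)$-generic. Let $A\subseteq\lambda$ be in~$V'$. By clause~(B), some $\delta\in V'$ witnesses that $\Sb^\task(C,g_\upsilon,A)$ is explicitly $(\lambda\setminus W_\upsilon)$-closed. As $\delta\subseteq\HH_\lambda$, by \ref{B:sets} there is a secondary~$\zeta$ with $\zeta^-=\upsilon$, $A_\zeta=A$ and $\delta\in V[G_\zeta]$. By Lemma~\ref{lem:basic}(c), $\QQ_\zeta=\Sb^\task(C,g_\upsilon,A)$. The filter $g_\zeta$ is generic over $V[G_\zeta]$, and so is $(O^\task,C,g_\upsilon,A)$-generic.

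\medskip
\noindent\emph{Fatness.}
Every $\lllambda$-sequence of dense open subsets of $\EE(C)$ in~$V'$ lies in $V[G]$. So by Lemma~\ref{lem:club}, $\EE(C)$ is $\lllambda$-distributive in~$V'$. Hence so is
\[
\RR=\EE(C)*\Col(\lambda,\kappa),
\]
where the second step is the usual $\lllambda$-closed collapse of $\kappa$ to~$\lambda$. Let $N$ be an $\RR$-generic extension of~$V'$. In~$N$ we have $\kappa<\lambda^+$, and there is a club $E\subseteq C$. If $F\in V'$ is a club and $\theta<\lambda$, then the first $\theta+1$ elements of $E\cap F$ form a closed subset of $C\cap F$, which lies in~$V'$ by distributivity. So $C$ is fat in~$V'$, and of course also in~$N$.

\medskip
\noindent\emph{The correctness condition.}
By \ref{F:factor}, $V[G]$ is a generic extension of~$M$ by the limit $\TT_\kappa$ of a $\lllambda$-support iteration $\seq{\TT_\zeta,\QQ_\zeta,\s_\zeta}_{\upsilon\le\zeta<\kappa}$. Its first step is $\QQ^\task(C)$, with the $\lambda$-sparse name $\s^\task(C)$. Its later stages~$\zeta$ are of three kinds.
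\begin{enumerate}
\item $\zeta$ is primary. Then $\s_\zeta$ is $\lambda$-sparse, and so $C$-sparse.
\item $\zeta$ is secondary and $\zeta^-\ne\upsilon$. Then $\s_\zeta$ is $(\lambda\setminus C_{\zeta^-})$-sparse, and $C\cap C_{\zeta^-}$ is bounded. Using Lemma~\ref{lem:basic}(b), we restrict $\s_\zeta$ to a $C$-sparse name, and discard the anchor. This does not alter the forcing.
\item $\zeta$ is secondary and $\zeta^-=\upsilon$. Then $\s_\zeta$ is $(\lambda\setminus W_\upsilon)$-sparse, and it is forced that either $\QQ_\zeta=\Sb^\task(C,g_\upsilon,A_\zeta)$, or the stage is idle and $\s_\zeta$ is $\lambda$-sparse.
\end{enumerate}
Thus the iteration is $C$-anchored in~$M$. Let $\seq{\TT^*_\zeta,\QQ_\zeta,\s_\zeta}_{\upsilon\le\zeta<\kappa}$ be the iteration in~$N$ given by Lemma~\ref{lem:transfer}. Each $\TT^*_\zeta$ is $\lllambda$-distributive by Proposition~\ref{prop:iteration}, so the properties listed in (1)--(3) hold for the new iteration too, by absoluteness.

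In~$N$ this iteration has length less than~$\lambda^+$. It is $C$-sparse, because for $\zeta>\upsilon$ the name $\s_\zeta$ is $(C\setminus W_\upsilon)$-sparse, and we may choose $U_\zeta\supseteq W_\upsilon$. It is $\task$-friendly: at stages of kinds (1) and~(2), $\s_\zeta$ is $W_\upsilon$-sparse since $W_\upsilon\subseteq C$, and stages of kind~(3) are as required. As $(\task,\psi)$ is nice in~$V'$,
\begin{equation}\label{eq:nice}
\TT^*_\kappa\text{ forces over }N\text{ that }(\HH_\lambda;O^\task,C,\dot g)\models\psi,\tag{$\dagger$}
\end{equation}
where $\dot g$ names the generic filter on the first iterand.

Suppose that $(\HH_\lambda;O^\task,C,g_\upsilon)\models\lnot\psi$ in~$V'$. Then the same is true in $V[G]$, so some $r\in\TT_\kappa$ forces over~$M$ that $(\HH_\lambda;O^\task,C,\dot g)\models\lnot\psi$. Let $H\subseteq\TT^*_\kappa$ be generic over~$N$ with $r\in H$. Since $\TT_\kappa$ is dense in~$\TT^*_\kappa$, the filter $H\cap\TT_\kappa$ is generic over~$M$. So in $M[H\cap\TT_\kappa]$ there is a subset of $\HH_\lambda$ witnessing the $\Sigma^1_1$ statement $\lnot\psi$ about $(\HH_\lambda;O^\task,C,\dot g[H])$. It is still a witness in $N[H]$, which has the same~$\HH_\lambda$. This contradicts~\eqref{eq:nice}.
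\end{proof}

\subsection{All regular uncountable cardinals}

A pair might become nice only after we force at larger cardinals. The last part of Theorem~\ref{thm:main} covers this possibility, and what remains is the usual Easton argument.

\begin{corollary}\label{cor:class}
If $\GCH$ holds, then some class forcing preserves cardinals, cofinalities and $\GCH$, and forces $\TaskAx_\lambda$ for all regular uncountable~$\lambda$.
\end{corollary}

\begin{proof}
To choose the bookkeeping uniformly we assume global choice, which can be forced without adding sets. Let $\seq{\LL_\alpha}$ be the following Easton support iteration. At each regular uncountable~$\lambda$ we use the forcing of Theorem~\ref{thm:main}, as defined in $V(\LL_\lambda)$, provided that $\lambda^{<\lambda}=\lambda$ and $2^\lambda=(\lambda^+)^V$ there. In all other cases the iterand is trivial. Let $V'$ be the final extension.

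The iterand at~$\lambda$ is $\lambda$-strategically closed and $\lambda^+$-c.c., and has a dense subset of size at most~$\lambda^+$. Counting nice names, GCH gives by induction that $\LL_{\mu+1}$ has a dense subset of size at most $(\mu^+)^\mu=\mu^+$ for each infinite cardinal~$\mu$, and that $\LL_\mu$ has one of size at most~$\mu$ when $\mu$ is regular. (For successor~$\mu$ the second claim follows from the first; at inaccessible~$\mu$ we take a direct limit.) So for regular~$\mu$, $\LL_{\mu+1}$ is $\mu^+$-c.c. By \ref{F:easton}, $V'\models\textup{ZFC}$, and for regular~$\mu$, every $\mu$-sequence of ordinals in~$V'$ lies in the extension by~$\LL_{\mu+1}$.

If a regular cardinal of~$V$ acquired a smaller cofinality~$\mu$ in~$V'$, this would therefore happen in a $\mu^+$-c.c.\ extension, which is impossible. So cofinalities and cardinals are preserved. For regular~$\mu$, counting nice $\LL_{\mu+1}$-names shows that $2^\mu=\mu^+$ in~$V'$. Each singular~$\mu$ is then a strong limit in~$V'$, and counting nice $\LL_{\cf(\mu)+1}$-names shows that $2^\mu=\mu^{\cf\mu}=\mu^+$ there. So GCH holds in~$V'$, and hence in all intermediate extensions.

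It follows that the proviso is met at every regular uncountable~$\lambda$. As no $\lambda$-sequences of ordinals are added after stage~$\lambda$, Theorem~\ref{thm:main} shows that $\TaskAx_\lambda$ holds in~$V'$.
\end{proof}

\end{document}
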